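\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\OS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\stat}[2]{\par\medskip\noindent\textbf{#1.} \textit{#2}\par\medskip}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\title{TWO COPIES TEST COMPLETE POSITIVITY\\ IN ANY QUANTUM SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a continuous quantum evolution is completely positive as soon as
two independent copies of it preserve positivity between any two times. The
result holds on every Hilbert space and every unital $C^*$-algebra of
observables, allows for decay, and needs no generator.
\end{abstract}

Loss of quantum coherence, whether caused by an ordinary environment or by
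gravitational effects \cite{EHNS}, is usually described by a semigroup of linear
maps $\gamma_t$ acting on density matrices. If the system decays the trace
decreases, but the spectrum must in any case stay non-negative. The standard
theory \cite{GKSL} asks for more. A map is $k$-positive if it remains positive
when tensored with the identity map of a $k$-level ancilla, and completely
positive if this holds for all $k$. Since the ancilla is inert and arbitrary,
the physical need for this condition has been disputed \cite{crit}.

Benatti and Floreanini \cite{BF} met the objection by replacing the ancilla with
a second copy of the system, as provided by the kaon pairs of a $\phi$-factory.
For a three-parameter family of positive, not completely positive, kaon
semigroups they showed that $\gamma_t\otimes\gamma_t$ gives negative eigenvalues
to the singlet state, and they argued that the Weisskopf--Wigner decay term does
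not remove them. With Romano \cite{BFR} they then proved that a trace-preserving
semigroup on a $d$-level system is completely positive if and only if
$\gamma_t\otimes\gamma_t$ is positive. Benatti, Chru\'sci\'nski and Filippov
\cite{BCF} extended this to the propagators of $d$-level master equations with
time-dependent coefficients. The equivalence fails for two different semigroups
\cite{BFPR}, and for a single map no fixed number of copies is enough
\cite{MRW}.

To our knowledge \cite{BFR,BCF} are the most general results of this kind. Both
expand the two-copy evolution to first order in time and read off the
Kossakowski matrix. This cannot be done in general for a particle, an oscillator
or a field, since unbounded generators need not have the standard form
\cite{SHW}. Nor can one simply truncate to finitely many levels. The truncated
maps do not form a semigroup, and if they differ from the identity by
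$\epsilon(t)$, the expansion has a remainder of order $\epsilon(t)^2$, which
continuity does not force to be $o(t)$. We shall prove that the two-copy test is
nevertheless valid for all these systems.

It is convenient to let the observables evolve. Let $\A$ be a $C^*$-algebra of
operators on a Hilbert space $H$, containing the identity. It may be $B(H)$, a
von Neumann algebra of any type, or the quasi-local algebra of an infinite spin
system. We call a product of maps $T\otimes T'$ positive if
$(T\otimes T')[x^*x]\ge0$ for all $x$ in the algebraic tensor product, denoted
by $\odot$. By a \emph{propagator} we mean a family of positive linear maps
$T_{s,t}$ on $\A$, $0\le s\le t\le1$, with
\begin{equation}\label{prop}
T_{t,t}=\id,\qquad T_{r,s}T_{s,t}=T_{r,t},\qquad T_{s,t}[1]\le1,
\end{equation}
which is continuous in the following weak sense:
\begin{equation}\label{cont}
\lim_{h\to0}\ \sup_{t-s\le h}
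\big|\langle\chi,(T_{s,t}[a]-a)\chi\rangle\big|=0,
\qquad a\in\A,\ \chi\in H .
\end{equation}
The inequality in (\ref{prop}) allows for decay. Any weakly continuous semigroup
of positive contractions $T_t$ gives a propagator $T_{s,t}=T_{t-s}$.

\stat{Theorem 1}{All the maps $T_{s,t}$ of a propagator are completely positive
if and only if all the maps $T_{s,t}\otimes T_{s,t}$ are positive.}

Only the ``if'' part needs a proof. Its consequences for density matrices are
drawn at the end. The same method shows that in discrete time small violations
of complete positivity cannot accumulate, however large the system and however
many the steps. We write $M_k(\A)=M_k\otimes\A$ for the $k\times k$ matrices
over $\A$, on which maps of $\A$ act entry by entry.

\stat{Theorem 2}{For every $k$ and $\epsilon>0$ there is $\theta>0$, depending
on nothing else, with the following property. Let $T_1,\dots,T_N$ be positive
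unital maps on a unital $C^*$-algebra $\A$, with $T_j\otimes T_j$ positive and
$\|T_j-\id\|\le\theta$. Then $T_1\cdots T_N[Z]\ge-\epsilon$ for all
$Z\in M_k(\A)$ with $0\le Z\le1$.}

The idea is as follows. If $k$-positivity fails, a minimum principle with a
suitable penalty term selects a state on which negativity is being created. The
penalty turns this state into an approximate quantum code, whose error is of the
order of the negativity itself. On such a code the second-order remainder is
harmless, and the test of \cite{BFR} can be carried out. We first prove a local
statement of this kind, then Theorem 2, and finally Theorem 1.

\medskip

We need a vector description of maps that are not completely positive. Let $\B$
be a unital $C^*$-algebra, $e_j$ the standard basis of $\mathbb C^k$ and
$e_{ij}$ the matrix units. For a functional $\varphi$ on $M_k(\B)$, let
$\rho_\varphi$ be the matrix with entries $\varphi(e_{ij}\otimes1)$. A positive
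map $S:\B\to M_k$ defines the bounded hermitian functional
\begin{equation}\label{omega}
\omega(x)=\sum_{i,j}S[x_{ij}]_{ij},\qquad x\in M_k(\B),
\end{equation}
with $\rho_\omega=S[1]$. Let $\omega=\omega_+-\omega_-$ be its Jordan
decomposition, and put $|\omega|=\omega_++\omega_-$. The \emph{negativity} of
$\omega$ is
\[
\Delta=\|\omega_-\|=\sup_{0\le x\le1}\big(-\omega(x)\big).
\]
The direct sum of the GNS representations of $\omega_\pm$ acts on a space
$\mathbb C^k\otimes\mathcal H$, where
$\mathcal H=\mathcal H_+\oplus\mathcal H_-$ carries a representation of $\B$.
Write the sum of the two cyclic vectors as $\zeta=\sum_je_j\otimes\xi_j$. Let
$[\,\cdot\,,\cdot\,]$ be the scalar product of $\mathcal H$ with its sign
reversed on $\mathcal H_-$. Then $S[b]_{ij}=[\xi_i,b\,\xi_j]$. Norms of vectors
always refer to the positive scalar product.

To a row $a=(a_1,\dots,a_k)$ of elements of $\B$ we associate the matrix
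$\hat a$ with vector entries $\hat a_{ij}=a_i\xi_j$. Then $a^*a\in M_k(\B)$ and
\begin{equation}\label{rows}
\omega(a^*a)=[\tr\hat a,\tr\hat a],\qquad
|\omega|(a^*a)=\|\tr\hat a\|^2,\qquad
\widehat{aM}=M^T\hat a\quad(M\in M_k).
\end{equation}
We write $M\xi$ for the matrix with entries $M_{ij}\xi$.

Let $S':\B\to M_k$ be a second positive map, with primed data, such that
$S\otimes S'$ is positive. For an invertible $G\in M_k$ and matrices $P$, $Q$
with entries in $\mathcal H$, $\mathcal H'$, set
\begin{equation}\label{beta}
\beta_G(P,Q)=\sum_{i,j,l,m}G_{il}\,(G^{-1})_{mj}\;P_{ij}\otimes Q_{lm}.
\end{equation}
For scalar matrices this is $\tr(P^TGQG^{-1})$. For two rows,
$\beta_G(\hat a,\hat b)=x\chi$ with $x=\sum G_{il}\,a_i\otimes b_l$ and
$\chi=\sum(G^{-1})_{mj}\,\xi_j\otimes\xi'_m$. For any $x\in\B\odot\B$, the
number $[x\chi,x\chi]$ is an expectation value of the matrix
$(S\otimes S')[x^*x]$. Hence
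\begin{equation}\label{test}
[\Psi,\Psi]\ge0\quad\text{for all $\Psi$ in the span of the
$\beta_G(\hat a,\hat b)$, with $G$ fixed.}
\end{equation}

Our first use of (\ref{test}) is a twirling argument, a device applied to
positive maps in \cite{MRW}. It says that a good code for one copy limits the
negativity of the other. Let $U$ run over the $k^2$ Weyl (shift and clock)
unitaries. They are orthogonal, include $1$, and are traceless apart from $1$.

\stat{Lemma 1}{Let $v$ be a row and $p_U=\omega'\big((vU)^*(vU)\big)$. If
$p_1>0$, then $p_1\Delta\le\|\omega\|\sum_{U\ne1}|p_U|$.}

To see this, put $g_U=\sum_{i,j}U_{ij}\hat v_{ij}$, so that $p_U=[g_U,g_U]$ and
$\hat v=k^{-1}\sum_U\bar Ug_U$. If $G$ is a Weyl unitary,
$G\bar UG^{-1}=c(G,U)\bar U$, and the phases $c(\,\cdot\,,U)$ are orthogonal
functions of $G$. For any row $a$,
\[
\beta_G(\hat a,\hat v)=k^{-1}\sum_Uc(G,U)\,
\big(\tr\widehat{a\bar U}\big)\otimes g_U .
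\]
Averaging (\ref{test}) over $G$ gives
$\sum_Up_U\,\omega(\bar U^*x\bar U)\ge0$ for $x=a^*a$. Every positive
$x\in M_k(\B)$ is a sum of such elements. Isolating the term $U=1$ and taking
the supremum over $0\le x\le1$ proves the lemma.\done

Good codes will come from hermitian elements $Y\in M_k(\B)$ that satisfy, for a
fixed density matrix $\rho\in M_k$,
\begin{equation}\label{growth}
\varphi(Y)\ge\|\rho_\varphi-\rho\|_2^2
\quad\text{for every state $\varphi$ of $M_k(\B)$},
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. In particular $Y\ge0$. The
next lemma is an operator form of the known principle that information which
does not reach the environment can be recovered \cite{QEC}. A minimax argument
is used for a similar purpose in \cite{KSW}.

\stat{Lemma 2}{Assume (\ref{growth}) with $\rho\ge r>0$. For every $\epsilon>0$
there is a row $v$ such that $D_i=1\otimes v_i-e_{i1}\otimes1$ satisfy
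$\sum_iD_i^*D_i\le(k/r)^2\,Y+\epsilon$.}

For the proof, fix a state $\varphi$, with GNS vector
$\zeta=\sum_je_j\otimes\xi_j\in\mathbb C^k\otimes\mathcal H$. Let $\mathcal N$
be the commutant of $\B$ on $\mathcal H$, and put
$\langle y\rangle=\langle\zeta,(1\otimes y)\zeta\rangle$. Let $\sigma_\mu$ be an
orthonormal hermitian basis of $M_k$, and $\rho^\mu=\tr(\rho^T\sigma_\mu)$. We
claim that for hermitian $y\in\mathcal N$
\begin{equation}\label{dec}
\big|\langle\zeta,(\sigma_\mu\otimes y)\zeta\rangle-\rho^\mu\langle y\rangle\big|
\le\langle y^2\rangle^{1/2}\,\varphi(Y)^{1/2}.
\end{equation}
By norm approximation we may take $y=\sum_l\lambda_lP_l$, with finitely many
projections $P_l\in\mathcal N$ that sum to $1$. The non-zero vectors
$(1\otimes P_l)\zeta$ define states $\varphi_l$ with
$\varphi=\sum_l\langle P_l\rangle\varphi_l$. By (\ref{growth}), the left side of
(\ref{dec}) is
\[
\Big|\sum_l\lambda_l\langle P_l\rangle
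\big(\varphi_l(\sigma_\mu\otimes1)-\rho^\mu\big)\Big|
\le\sum_l|\lambda_l|\,\langle P_l\rangle\,\varphi_l(Y)^{1/2},
\]
and the Cauchy--Schwarz inequality gives the claim.

Let $Q$ project onto the orthogonal complement of $(1\otimes\B)\zeta$. It
commutes with $1\otimes\B$, so $Q=\sum_\mu\sigma_\mu\otimes y_\mu$ with
hermitian $y_\mu\in\mathcal N$. Since $Q=Q^2$,
\[
d:=\sum_{i,j}\|Q(e_i\otimes\xi_j)\|^2=\sum_i\langle Q_{ii}\rangle
=\sum_\mu\langle y_\mu^2\rangle .
\]
The matrix with entries $\langle Q_{ij}\rangle$ is positive, and $Q\zeta=0$.
Thus (\ref{dec}) yields
\[
rd\le\sum_{i,j}\rho_{ij}\langle Q_{ij}\rangle
=\sum_\mu\rho^\mu\langle y_\mu\rangle-\langle\zeta,Q\zeta\rangle
\le k\,d^{1/2}\varphi(Y)^{1/2},
\]
that is, $d\le(k/r)^2\varphi(Y)$. Moreover
$\inf_v\sum_i\|D_i\zeta\|^2=\sum_i\|Q(e_i\otimes\xi_1)\|^2\le d$. Therefore
\[
\sup_\varphi\ \inf_v\ \varphi\Big(\sum_iD_i^*D_i-(k/r)^2Y\Big)\le0 .
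\]
This function is convex in $v$, and affine and continuous in $\varphi$ on the
weak$^*$ compact state space. By the minimax theorem \cite{Fan} the supremum and
the infimum can be exchanged, which proves the lemma.\done

A two-copy test probes one matrix at a time, so we must also split $Y$ into
pieces that are each described by a single matrix.

\stat{Lemma 3}{Let $\pi$ be an irreducible representation of a unital
$C^*$-algebra $\C$ on $K$, let $\eta_1,\dots,\eta_k\in K$ with $\eta_1\ne0$, and
let $0\le Y\in M_k(\C)$. There are $k^2$ rows $a_\alpha$ over $\C$ and mutually
orthogonal matrices $A_\alpha\in M_k$, possibly zero, such that
$Y=\sum_\alpha a_\alpha^*a_\alpha$ and
$\pi(a_{\alpha i})\eta_j=(A_\alpha)_{ij}\,\eta_1$.}

Indeed, add zero rows to $Y^{1/2}$ to obtain a $k^2\times k$ matrix $x$.
Diagonalize the Gram matrix of the $k^2$ vectors $\pi(x)(e_i\otimes\eta_j)$.
This gives orthogonal $A_\alpha$ such that the vectors
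$\sum_\alpha(A_\alpha)_{ij}\,e_\alpha\otimes\eta_1$ of
$\mathbb C^{k^2}\otimes K$ have the same Gram matrix. By Kadison's transitivity
theorem \cite[2.8.3]{Dix}, two finite families with equal Gram matrices in an
irreducible representation are related by a unitary of the algebra. If
$u\in M_{k^2}(\C)$ is such a unitary, the rows of $ux$ are the required
$a_\alpha$.\done

We can now prove the local statement. In it the algebra and all the data depend
on an index $n$, which is not written, except for $k$, $r$ and the $A_\alpha$.
Limits and the symbols $O$, $o$ refer to $n\to\infty$.

\stat{Proposition}{Let $S:\B\to M_k$ and $S\otimes S$ be positive, with
$\Delta\to0$, and let $\rho=S[1]$ have unit trace and satisfy $\rho\ge r>0$. Let
$Y=\sum_{\alpha=1}^{k^2}a_\alpha^*a_\alpha$ be uniformly bounded and satisfy
(\ref{growth}). Suppose that $\hat a_\alpha-A_\alpha\xi_1\to0$, with mutually
orthogonal $A_\alpha\in M_k$. Then $\omega(Y)\ge0$ for all large $n$.}

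Suppose instead, after passing to a subsequence, that $\omega(Y)<0$ for all $n$.
Then $\Delta>0$, and
\begin{equation}\label{small}
|\omega|(Y)=\omega(Y)+2\omega_-(Y)=O(\Delta),\qquad
\|\zeta\|^2=\|\omega\|=1+2\Delta .
\end{equation}
Write $\xi=\xi_1$, so that $\|\xi\|^2\ge[\xi,\xi]=\rho_{11}\ge r$. Lemma 2 with
$\epsilon=\Delta^2$ provides a uniformly bounded row $v$. The components of
$D_i\zeta$ are $v_i\xi_j-\delta_{ij}\xi$, so by (\ref{small})
\begin{equation}\label{code}
\hat v=1\xi+E,\qquad E=O(\Delta^{1/2}).
\end{equation}

Let $\R$ be the vector space of bounded sequences of rows $a$ such that
$\tr\hat a=O(\Delta^{1/2})$ and $\hat a-A\xi\to0$ for some $A\in M_k$
independent of $n$. Fix a free ultrafilter $\mathcal U$ on the integers, and
define on $\R$ the hermitian quadratic form
\[
q(a)=\lim_{\mathcal U}\ \omega(a^*a)/\Delta .
\]

We first show that $q\ge0$. Let $a\in\R$ and $f=\tr\hat a$. Since $f\to0$, the
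matrix $A$ is traceless. As in \cite{BFR}, we use the fact that every matrix is
similar to its transpose, and fix $G$ with $GAG^{-1}=A^T$. The row $b=a-vA^T$
has $\hat b=\hat a-A\hat v\to0$, and $f=\tr(AE)+\tr\hat b$. From (\ref{beta})
and (\ref{code}),
\begin{align*}
\beta_G(A\hat v,\hat v)&=\tr(AE)\otimes\xi+\xi\otimes\tr(AE)+O(\Delta),\\
\beta_G(\hat b,\hat v)+\beta_G(\hat v,\hat b)
&=\tr\hat b\otimes\xi+\xi\otimes\tr\hat b+o(\Delta^{1/2}),\\
\beta_G(\hat v,\hat v)&=k\,\xi\otimes\xi+O(\Delta^{1/2}).
\end{align*}
Put $\lambda=[\xi,f]/[\xi,\xi]$ and $f'=f-\lambda\xi$. Both are
$O(\Delta^{1/2})$, and $[\xi,f']=0$. Adding the first two lines and subtracting
$2\lambda/k$ times the third gives a vector
\[
\Psi=f'\otimes\xi+\xi\otimes f'+o(\Delta^{1/2})
\]
to which (\ref{test}) applies with $S'=S$. Thus
$0\le2[f',f'][\xi,\xi]+o(\Delta)$. As
$\omega(a^*a)=[f',f']+|\lambda|^2[\xi,\xi]$, we obtain $q(a)\ge0$.

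It follows that $\R_0=\{a\in\R:q(a)=0\}$ is a subspace. It contains every
$a_\alpha$, because $a_\alpha\in\R$ by (\ref{rows}) and (\ref{small}), and
$\sum_\alpha q(a_\alpha)\le0$. Furthermore, for a bounded sequence $d\in\B$,
\begin{equation}\label{module}
a\in\R_0,\quad d\,\hat a\to0\qquad\Longrightarrow\qquad da\in\R_0 .
\end{equation}
To check this, assume $\|d\|\le1$ and put $g=(1-d^*d)^{1/2}$. Since
$(1-g)^2\le d^*d$, we have $(1-g)\hat a\to0$. So both $da$ and $ga$ lie in $\R$,
and $q(da)+q(ga)=q(a)=0$ forces $q(da)=0$.

Now let $w=vU$ with $U\ne1$. As $\tr U=0$, the row $w$ is the sum over $i,j$ of
$U_{ij}$ times the $j$-th row of $D_i$. Hence
$w^*w\le k\sum_iD_i^*D_i\le C\,(Y+\Delta^2)$ with $C$ independent of $n$. The
elements $c_\alpha=w(Y+\Delta^2)^{-1}a_\alpha^*$ of $\B$ are therefore uniformly
bounded, and in norm
\begin{equation}\label{rem}
w-\sum_\alpha c_\alpha a_\alpha=\Delta^2\,w\,(Y+\Delta^2)^{-1}=O(\Delta).
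\end{equation}
In particular the row (\ref{rem}) lies in $\R_0$. Applying it to the vectors
$\xi_j$ gives
\[
U^T\xi-\sum_\alpha A_\alpha\,(c_\alpha\xi)\to0 .
\]
If $A_\alpha\ne0$, orthogonality implies
$(c_\alpha-\lambda_\alpha)\xi\to0$, where
$\lambda_\alpha=\tr(A_\alpha^*U^T)/\|A_\alpha\|_2^2$. If $A_\alpha=0$, put
$\lambda_\alpha=0$. In both cases $(c_\alpha-\lambda_\alpha)\hat a_\alpha\to0$,
so $c_\alpha a_\alpha\in\R_0$ by (\ref{module}). Consequently $vU\in\R_0$.

Finally we apply Lemma 1 with $S'=S$. We have just shown that $p_U/\Delta\to0$
along $\mathcal U$ for $U\ne1$, while $p_1=k^2[\xi,\xi]+o(1)$ by (\ref{code}).
Dividing the inequality of the lemma by $\Delta$ gives $k^2r\le0$ in the limit.
This contradiction proves the Proposition.\done

Two remarks prepare its use. First, the $(i,j)$ entry of
$\hat a_\alpha-A_\alpha\xi_1$ equals $\tr\hat z$ for the row
$z_l=\delta_{lj}\,a_{\alpha i}-\delta_{l1}(A_\alpha)_{ij}$, and
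\begin{equation}\label{check}
\|\tr\hat z\|^2\le\omega(z^*z)+2\Delta\|z\|^2 .
\end{equation}
For the rows of Lemma 3, $z^*z$ has zero expectation in the vector
$\sum_je_j\otimes\eta_j$. Second, (\ref{growth}) arises from a minimum
principle. Given $\kappa>0$ and a hermitian $X\in M_k(\B)$, let
\begin{equation}\label{min}
\ell(X)=\min_\varphi\big(\varphi(X)-\kappa\|\rho_\varphi\|_2^2\big),
\end{equation}
the minimum being over states. The function is concave and continuous, so the
minimum is attained at a pure state. For any density matrix $\rho$, the element
\[
Y(X,\rho)=\kappa^{-1}\big(X-\ell(X)\big)-2\rho^T\otimes1+\|\rho\|_2^2
\]
satisfies (\ref{growth}). Any functional $\omega$ with $\rho_\omega=\rho$ has
\begin{equation}\label{value}
\kappa\,\omega\big(Y(X,\rho)\big)=\omega(X)-\kappa\|\rho\|_2^2-\ell(X).
\end{equation}

\medskip

We now prove Theorem 2 by induction on $k$, the case $k=1$ being trivial.
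Suppose that it holds for $k-1$ and fails for $k$ and some $\epsilon$. Take a
sequence of counterexamples with $\theta\to0$. Put $X_j=T_j\cdots T_N[Z]$,
$X_{N+1}=Z$ and $\kappa=\epsilon/2$. Positive unital maps are contractions, so
$\|X_j\|\le k$. Since $\ell(X_1)<-\epsilon$ and $\ell(X_{N+1})\ge-\kappa$, there
is a $j$ with
\[
\ell(X_j)<-\epsilon\le\ell(X_{j+1}).
\]
Let the pure state $\psi$ attain $\ell(X_j)$, and put $\rho=\rho_\psi$. Then
$\psi(X_j)<-\epsilon/2$.

If $r_0$ is the least eigenvalue of $\rho$, some projection $p\in M_k$ of rank
$k-1$ has $\psi(1-p)=r_0$. By the induction hypothesis,
\[
\psi(X_j)\ge\psi(pX_jp)-2k\sqrt{r_0}\ge-o(1)-2k\sqrt{r_0},
\]
so $r_0$ stays away from zero.

Let $\omega=\psi\circ T_j$ and $Y=Y(X_{j+1},\rho)$, which is uniformly bounded.
The map $S$ belonging to $\omega$ is $T_j$ followed by a completely positive
map, so $S$ and $S\otimes S$ are positive. Also $\rho_\omega=\rho$ and
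$\Delta\le\|\omega-\psi\|\le k\theta\to0$. Split $Y$ by Lemma 3 in the GNS
representation of $\psi$. The matrices $A_\alpha$ are bounded because
$\|\eta_1\|^2\ge r_0$. Along a subsequence they converge, and their limits are
mutually orthogonal. By (\ref{check}) the Proposition applies with these limits.
But (\ref{value}) gives $\kappa\,\omega(Y)=\ell(X_j)-\ell(X_{j+1})<0$, a
contradiction.\done

We turn to Theorem 1, and first dispose of the decay. On $\A\oplus\mathbb C$,
acting on $H\oplus\mathbb C$, consider the unital maps
\[
(a,c)\longmapsto\big(T_{s,t}[a],0\big)+c\,\big(1-T_{s,t}[1],1\big).
\]
They satisfy (\ref{prop}) and (\ref{cont}). The second term is a state
multiplied by a fixed positive element, so its tensor product with any positive
map is positive. The tensor squares of the new maps are thus positive, and their
complete positivity implies that of $T_{s,t}$. We may therefore assume
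$T_{s,t}[1]=1$.

Let $\nu_m(h)$ be the least $\nu\ge0$ such that $T_{s,t}[Z]\ge-\nu$ whenever
$t-s\le h$ and $0\le Z\le1$ in $M_m(\A)$.

\stat{Lemma 4}{If the bicommutant $\A''$ contains non-zero matrix units
$f_{ij}$, $1\le i,j\le m$, then $\nu_m(h)\to0$ as $h\to0$.}

To prove this, take a unit vector $\chi_1\in f_{11}H$ and put
$\chi_j=f_{j1}\chi_1$. We use Lemma 1 with $k=m$ and
$S'[b]_{ij}=\langle\chi_i,T_{s,t}[b]\chi_j\rangle$. For $t=s$ one has
$p_U=\|\sum U_{ij}v_i\chi_j\|^2$, which would equal $|\tr U|^2$ for
$v_i=f_{1i}$. Let $0<\epsilon<1$. Since $\A$ is strongly dense in $\A''$, we can
choose $v_i\in\A$, and then $h$ by (\ref{cont}), so that every $p_U$ is within
$\epsilon$ of $|\tr U|^2$ whenever $t-s\le h$. Define $S$ like $S'$, using the
components of an arbitrary unit vector of $\mathbb C^m\otimes H$. Then
$S\otimes S'$ is positive and $\|\omega\|\le m$, so Lemma 1 gives
$\Delta\le m\epsilon$. Thus $\nu_m(h)\le m\epsilon$.\done

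Assume now that Theorem 1 fails, and let $k\ge2$ be the least integer for which
some $T_{s,t}$ is not $k$-positive. After restricting and rescaling the time
interval, $T_{0,1}[Z]$ is not positive for some $Z\in M_k(\A)$ with
$0\le Z\le1$. The maps need not be close to the identity in norm, so a pure
state need not stay nearly pure. We get around this by treating all times at
once.

Let $\B$ be the $C^*$-algebra of all bounded functions $b:[0,1]\to\A$, and let
$\tau\in\B$ be the clock, $\tau(s)=s$. For $0<h<1$ define positive unital maps
on $\B$ by
\[
\Gamma_h[b](s)=T_{s,s_h}\big[b(s_h)\big],\qquad s_h=\min(s+h,1).
\]
The function $X(s)=T_{s,1}[Z]$ is a hermitian element of $M_k(\B)$, of norm at
most $k$, and it is not positive. By (\ref{prop}),
\begin{equation}\label{fixed}
\Gamma_h[X]=X,\qquad h(1-\tau)\le\Gamma_h[\tau]-\tau\le h .
\end{equation}
Let $\OS$ be the operator system spanned by $1$, $\tau$ and the entries of $X$,
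and let $\C\subset\B$ be the $C^*$-algebra that it generates. We also write
$\tau$ for $1\otimes\tau$.

Let $-3\kappa<0$ be the bottom of the spectrum of $X$, and consider (\ref{min})
for $X-\kappa\tau$. Only the restriction of $\varphi$ to $M_k(\OS)$ matters, and
every state of $M_k(\OS)$ extends to $M_k(\B)$. Hence the minimum is attained at
an extreme state $\psi$ of $M_k(\OS)$. As $\ell(X-\kappa\tau)\le-3\kappa$,
\begin{equation}\label{neg}
\psi(X)\le-\kappa .
\end{equation}
The matrix $\rho=\rho_\psi$ is invertible. Otherwise $\psi(p)=1$ for a
projection $p\in M_k$ of rank $k-1$, and $\psi(X)=\psi(pXp)\ge0$ by the choice
of $k$.

A completely positive map is called pure if the only completely positive maps
that it dominates are its multiples. We use the following theorem of Davidson
and Kennedy \cite[Theorem 2.4]{DK}. \emph{Every pure unital completely positive
map from an operator system $\OS$ to the operators on a Hilbert space is a
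compression of a boundary representation.} This is an irreducible representation
$\pi$ of $C^*(\OS)$ that is the only unital completely positive extension of
$\pi|_\OS$.

Formula (\ref{omega}) identifies the completely positive maps $\OS\to M_k$ with
the positive functionals on $M_k(\OS)$ \cite[Theorem 6.1]{Pau}. The map
belonging to $\psi$ is therefore pure, and conjugation by $\rho^{-1/2}$ makes it
unital. We obtain a boundary representation $\pi$ of $\C$ on a space $K$, and
vectors $\eta_j\in K$, with
\begin{equation}\label{psi}
\psi(x)=\sum_{i,j}\langle\eta_i,\pi(x_{ij})\eta_j\rangle,\qquad x\in M_k(\OS).
\end{equation}
The Gram matrix of the $\eta_j$ is $\rho$, so $\dim K\ge k$.

Next we claim that
\begin{equation}\label{nu}
\nu_m(h)\to0\quad\text{as $h\to0$, for every integer $m\le\dim K$.}
\end{equation}
If Lemma 4 did not apply, $\A''$ would be a direct sum of algebras of type
$\mathrm I_d$ with $d<m$. It would then satisfy the standard multilinear
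identity of degree $2(m-1)$, which holds in $M_d$ exactly when $d<m$ \cite{AL}.
This identity would pass to $\B$, to $\pi(\C)$, and to the weak closure $B(K)$
of $\pi(\C)$, giving $\dim K<m$. This proves (\ref{nu}).

For every $h$ we have $X\ge-\nu_k(h)-k(1-\tau)/h$, as one sees separately for
$s\ge1-h$ and $s<1-h$. Together with (\ref{neg}) and (\ref{nu}), this shows that
\begin{equation}\label{clock}
\psi(\tau)<1 .
\end{equation}

Extend $\pi$ to an irreducible representation $\tilde\pi$ of $\B$ on a space
containing $K$ \cite[2.10.2]{Dix}. Then (\ref{psi}), with $\tilde\pi$ in place
of $\pi$, extends $\psi$ to a pure state of $M_k(\B)$. Put
\[
\omega_h=\psi\circ\Gamma_h,\qquad
S_h[b]_{ij}=\langle\eta_i,\tilde\pi(\Gamma_h[b])\eta_j\rangle,\qquad
Y=Y(X-\kappa\tau,\rho)\in M_k(\C).
\]
We check the hypotheses of the Proposition for $h=1/n$. The map $S_h$ is
positive, $S_h[1]=\rho$, and $\Delta\le\nu_k(h)\to0$.

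The states $x\mapsto\langle\chi,x(s)\chi\rangle$, with $s\in[0,1]$ and
$\chi=\sum_je_j\otimes\chi_j$ a unit vector, determine positivity in $M_k(\B)$.
Their weak$^*$ closure therefore contains every pure state \cite[3.4.1]{Dix}.
Thus $S_h$ is a pointwise limit of maps with entries
\[
b\longmapsto\big\langle\chi_i,T_{s,s_h}[b(s_h)]\chi_j\big\rangle .
\]
Each of these has a positive tensor square. The entries of
$(S_h\otimes S_h)[x^*x]$ are finite sums of products of values of $S_h$, so
$S_h\otimes S_h$ is positive too.

It remains to show that $\omega_h$ is asymptotically pure on $M_k(\C)$. Let
$\Theta_h:\C\to B(K)$ be the compression of $\tilde\pi\circ\Gamma_h$ to $K$.
These maps are unital contractions, and so lie in a set that is compact for
pointwise weak convergence. Let $\Theta$ be a cluster point as $h\to0$. By
(\ref{nu}) it is $m$-positive for all $m\le\dim K$, hence completely positive
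\cite[Theorem 6.1]{Pau}. By (\ref{fixed}) it agrees with $\pi$ on $\OS$. Since
$\pi$ is a boundary representation, $\Theta=\pi$. It follows that
$\omega_h(x)\to\psi(x)$ for all $x\in M_k(\C)$. If we split $Y$ by Lemma 3, then
(\ref{check}) gives $\hat a_\alpha-A_\alpha\xi_1\to0$.

The Proposition now yields $\omega_h(Y)\ge0$ for large $n$. On the other hand
$\psi(Y)=0$ by (\ref{value}), so (\ref{fixed}) and (\ref{clock}) give
\[
\omega_h(Y)=-\psi\big(\Gamma_h[\tau]-\tau\big)\le-h\,\big(1-\psi(\tau)\big)<0 .
\]
This contradiction completes the proof of Theorem 1.\done

Let us return to density matrices. Denote by $\mathcal T$ the trace-class
operators on an arbitrary Hilbert space $H$. The negative probabilities found in
\cite{BF} occur for every semigroup that is positive but not completely
positive.

\stat{Corollary 1}{Let $\gamma_t$ be a strongly continuous semigroup of
positive, trace non-increasing maps on $\mathcal T$, not all completely
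positive. Then for every sufficiently small $t>0$ there is a pure state of
finite Schmidt rank whose image under $\gamma_t\otimes\gamma_t$ has a negative
eigenvalue.}

Indeed, let $T_t$ be the dual semigroup on $B(H)$. If there is no such state at
time $t$, then by duality $T_t\otimes T_t$ preserves the positive operators in
$B(H)\odot B(H)$. The times with the latter property form a set that is closed
under addition. It is also topologically closed, as one sees by taking
expectations in vectors of finite Schmidt rank. If it contained arbitrarily
small positive times it would contain all times, and Theorem 1 would make the
semigroup completely positive.\done

An increase of trace norms is commonly read as a flow of information back from
the environment \cite{BLP}. For $d$-level master equations, its absence on two
copies is tied to completely positive divisibility \cite{BCF,BN}. This too holds
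without restriction on the dimension and without differentiability.

\stat{Corollary 2}{Let $\Lambda_t$, $t\ge0$, be a strongly continuous family of
positive trace-preserving maps on $\mathcal T$ with dense ranges. Then
$\Lambda_t=\Lambda_{t,s}\Lambda_s$ for all $s\le t$, with $\Lambda_{t,s}$
completely positive and trace-preserving, if and only if
$\|(\Lambda_t\otimes\Lambda_t)[W]\|_1$ is non-increasing in $t$ for every
hermitian $W\in\mathcal T\odot\mathcal T$.}

Necessity is clear. For sufficiency, the choice $W=\sigma\otimes\sigma$ shows
that $\Lambda_s[\sigma]\mapsto\Lambda_t[\sigma]$ is a well-defined contraction
for hermitian $\sigma$. It extends to a trace-preserving map $\Lambda_{t,s}$ on
$\mathcal T$. By density these maps obey the composition law, and
$\Lambda_{t,s}\otimes\Lambda_{t,s}$ contracts the hermitian elements of
$\mathcal T\odot\mathcal T$. A trace-preserving contraction of hermitian
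operators preserves positivity, so $\Lambda_{t,s}$ and its tensor square are
positive. If $s$ and $t$ both tend to $s_0$, then for hermitian $\rho$ and
$\sigma$
\[
\|\Lambda_{t,s}[\rho]-\rho\|_1
\le\|\rho-\Lambda_s[\sigma]\|_1+\|\Lambda_t[\sigma]-\rho\|_1
\longrightarrow2\,\|\rho-\Lambda_{s_0}[\sigma]\|_1 ,
\]
which can be made arbitrarily small. By compactness the dual maps satisfy
(\ref{cont}) on every bounded time interval, and Theorem 1 applies.\done

The hypotheses on the time dependence cannot be dropped, even for two levels.
Let $T_{s,t}$ be the transposition when $s<1/2\le t$ and the identity otherwise.
Then (\ref{prop}) holds and all tensor squares are positive, so some continuity
is needed. The qubit example of \cite{BCF} shows that positivity of
$T_{0,t}\otimes T_{0,t}$ alone does not suffice. At small times the same example
shows that Theorem 2 is false with $\epsilon=0$.

In conclusion, the test proposed in \cite{BF} for neutral kaons applies to
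systems with any number of degrees of freedom, stable or decaying. A continuous
evolution that can act on two identical, non-interacting systems prepared in any
state at any time must be completely positive. Our argument relies on
compactness, so it does not identify the state that develops negative
probabilities, nor the value of $\theta$ in Theorem 2. Explicit estimates for
both remain to be found.

\begin{thebibliography}{99}
\bibitem{EHNS} J. Ellis, J.S. Hagelin, D.V. Nanopoulos and M. Srednicki,
Nucl. Phys. B \textbf{241} (1984) 381.
\bibitem{GKSL} V. Gorini, A. Kossakowski and E.C.G. Sudarshan, J. Math. Phys.
\textbf{17} (1976) 821; G. Lindblad, Commun. Math. Phys. \textbf{48} (1976) 119.
\bibitem{crit} R.F. Simmons and J.L. Park, Found. Phys. \textbf{11} (1981) 47;
P. Pechukas, Phys. Rev. Lett. \textbf{73} (1994) 1060.
\bibitem{BF} F. Benatti and R. Floreanini, \emph{Testing complete positivity},
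Mod. Phys. Lett. A \textbf{12} (1997) 1465.
\bibitem{BFR} F. Benatti, R. Floreanini and R. Romano, \emph{Complete positivity
and dissipative factorized dynamics}, J. Phys. A \textbf{35} (2002),
quant-ph/0208023.
\bibitem{BCF} F. Benatti, D. Chru\'sci\'nski and S. Filippov, \emph{Tensor power
of dynamical maps and P- vs.\ CP-divisibility}, Phys. Rev. A \textbf{95} (2017)
012112, arXiv:1610.04634.
\bibitem{BFPR} F. Benatti, R. Floreanini, M. Piani and R. Romano,
quant-ph/0310151; F. Benatti, R. Floreanini and M. Piani, quant-ph/0401146.
\bibitem{MRW} A. M\"uller-Hermes, D. Reeb and M.M. Wolf, J. Math. Phys.
\textbf{57} (2016) 015202, arXiv:1502.05630.
\bibitem{SHW} A.S. Holevo, arXiv:1706.04866; I. Siemon, A.S. Holevo and
R.F. Werner, \emph{Unbounded generators of dynamical semigroups},
arXiv:1707.02266.
\bibitem{QEC} E. Knill and R. Laflamme, Phys. Rev. A \textbf{55} (1997) 900;
B. Schumacher and M.D. Westmoreland, Quantum Inf. Process. \textbf{1} (2002) 5.
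\bibitem{KSW} D. Kretschmann, D. Schlingemann and R.F. Werner, IEEE Trans. Inf.
Theory \textbf{54} (2008) 1708.
\bibitem{Fan} K. Fan, Proc. Natl. Acad. Sci. USA \textbf{39} (1953) 42.
\bibitem{Dix} J. Dixmier, \emph{$C^*$-Algebras} (North-Holland, Amsterdam, 1977).
\bibitem{DK} K.R. Davidson and M. Kennedy, \emph{The Choquet boundary of an
operator system}, Duke Math. J. \textbf{164} (2015) 2989, arXiv:1303.3252.
\bibitem{Pau} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}
(Cambridge University Press, 2002).
\bibitem{AL} S.A. Amitsur and J. Levitzki, Proc. Amer. Math. Soc. \textbf{1}
(1950) 449.
\bibitem{BLP} H.-P. Breuer, E.-M. Laine and J. Piilo, Phys. Rev. Lett.
\textbf{103} (2009) 210401.
\bibitem{BN} F. Benatti and G. Nichele, arXiv:2405.11872.
\end{thebibliography}
\end{document}
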